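# A short proof of the Friedman–Visser theorem on bi-interpretability and synonymy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Visser proved that if a conceptual theory (for instance, a sequential one) is bi-interpretable with another theory by identity-preserving interpretations, then the two theories are synonymous. We give a self-contained one-page proof. It rests on two observations. First, the Knaster–Tarski argument behind the Schröder–Bernstein theorem needs no comprehension, because adjoining one element suffices. Second, one computation, used twice, produces mutually inverse interpretations.

## 1. The theorem

Theories are first-order and one-sorted, in relational signatures of any size. *Definable* means defined by a parameter-free formula, the same formula in all models of the theory concerned. We state the definitions in terms of models. By the completeness theorem they agree with the syntactic definitions in [FV].

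A one-dimensional, identity-preserving *interpretation* $K$ of $U$ in $V$ assigns to each $\mathcal A\models V$ a model $K\mathcal A\models U$ whose universe $|K\mathcal A|\subseteq|\mathcal A|$ and whose relations are definable in $\mathcal A$. From now on, "interpretation" has this meaning. Whatever is definable in $K\mathcal A$ is definable in $\mathcal A$. We compose interpretations as maps on models, so $MK\mathcal A$ means $M(K\mathcal A)$.

Let $K$ interpret $U$ in $V$, and let $M$ interpret $V$ in $U$. They form a *bi-interpretation* if there are definable isomorphisms
$$f_{\mathcal A}\colon \mathcal A\to MK\mathcal A\quad(\mathcal A\models V),\qquad g_{\mathcal B}\colon \mathcal B\to KM\mathcal B\quad(\mathcal B\models U).$$
They form a *synonymy* if $MK\mathcal A=\mathcal A$ and $KM\mathcal B=\mathcal B$ for all such $\mathcal A$ and $\mathcal B$. Two theories are *synonymous*, or definitionally equivalent, if there is a synonymy between them.

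The theory $V$ is *conceptual* if there are formulas $\mathrm{Cl}(\bar u)$ and $\varepsilon(x,\bar u)$ such that, in each $\mathcal A\models V$, the family of *classes*
$$\{x:\mathcal A\models\varepsilon(x,\bar u)\},\qquad\text{where }\mathcal A\models \mathrm{Cl}(\bar u),$$
contains $\varnothing$ and is closed under $X\mapsto X\cup\{y\}$ for every $y\in|\mathcal A|$. The tuple $\bar u$ may have any fixed length. This spells out the requirement in [FV, §3] that $V$ interpret adjunctive class theory $\mathfrak o$-directly. Every sequential theory is conceptual.

**Theorem** (Friedman–Visser [FV, Theorem 5.3]). *Let $V$ be conceptual, and let the identity-preserving interpretations $K$ and $M$ form a bi-interpretation of $U$ and $V$. Then $U$ and $V$ are synonymous.*

### Previous work

The simplest proof I know of is the one in [FV], which already incorporates a simplification by Hurkens. It has two parts.

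1. A Schröder–Bernstein theorem is proved in adjunctive class theory [FV, Lemmas 4.1–4.3]. One introduces downwards closed pairs of classes, then "$x$-switches", and then a relation $\mathsf H$. Separate case analyses show that $\mathsf H$ respects the given equivalences and is functional, total, injective and surjective.
2. The resulting bijection is turned into a synonymy by two theorems on retracts [FV, Theorems 5.1 and 5.2]. These compare interpretations up to equality, up to definable isomorphism, and up to elementary equivalence.

Freire and Hamkins [FH] discuss the special case of models of ZF. Recent papers such as [CM] and [E] quote the general theorem from [FV].

### What is new

The statement is Friedman and Visser's. The contribution here is a simpler argument for each part.

- Part 1 is replaced by a single fixed-point equation, proved by one use of adjunction. The bijection is read off from this equation, with no switches and none of the case analyses. The saving does not come from treating only a special case: §3.1 recovers the full Schröder–Bernstein theorem of [FV] in a few lines.
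- Part 2 is replaced by a one-line computation and an appeal to symmetry. The retract theorems and the passage through elementary equivalence are not needed.

Several ideas are borrowed. The plan of obtaining a definable bijection and transporting structure along it is from [FV], as is the device of enlarging a witnessing class by adjunction. The shape of the bijection goes back to Dedekind [D] and Banach [B]. Taking the union of all $X$ with $X\subseteq\Phi(X)$ is due to Knaster and Tarski [K, T]. Their proof puts $\Phi(C)$ back into the family whose union is $C$. That step needs comprehension, which a conceptual theory may lack, and the lemma below avoids it.

## 2. The proof

For a relation $E$, write $E[X]=\{y:\exists x\in X\ xEy\}$.

**Lemma.** *Let $\mathcal X$ be a family of subsets of a set $A$ that contains $\varnothing$ and is closed under $X\mapsto X\cup\{y\}$ for all $y\in A$. Let $R\subseteq A$ and $E\subseteq A\times A$, and put*
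$$\Phi(X)=R\cup E[X].$$
*Call $X$ good if $X\in\mathcal X$ and $X\subseteq\Phi(X)$. Then the union $C$ of the good sets satisfies $C=\Phi(C)$.*

*Proof.* The map $\Phi$ is monotone and preserves unions of nonempty families, and $\varnothing$ is good. Hence
$$\Phi(C)=\bigcup_{X\text{ good}}\Phi(X)\supseteq C.$$
Conversely, let $y\in\Phi(X)$ with $X$ good. Then $X\cup\{y\}\subseteq\Phi(X)\subseteq\Phi(X\cup\{y\})$. So $X\cup\{y\}$ is good, and $y\in C$. ∎

**Notation.** For a bijection $p\colon S\to|\mathcal A|$, let $p^*\mathcal A$ be the unique structure on $S$ that makes $p$ an isomorphism onto $\mathcal A$.

If $h_{\mathcal A}\colon|\mathcal A|\to|K\mathcal A|$ is a definable bijection, then
$$K'\mathcal A=h_{\mathcal A}^*\,K\mathcal A$$
is again an interpretation of $U$ in $V$, and $|K'\mathcal A|=|\mathcal A|$. Call such a $K'$ a *direct copy* of $K$. An isomorphism preserves the formulas that define $K'$, so
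$$K'(p^*\mathcal A)=p^*(K'\mathcal A).\tag{1}$$
Direct copies of $M$ are defined in the same way.

**Proof of the Theorem.**

*Step 1: $K$ has a direct copy.* Let $\mathcal A\models V$, and put $A=|\mathcal A|$ and $D=|K\mathcal A|$. Since $|MK\mathcal A|\subseteq D$, the map $f=f_{\mathcal A}$ is a definable injection of $A$ into $D$.

Apply the Lemma to the family of classes, with $R=A\setminus D$ and with $E$ the graph of $f$. The resulting set $C$ is defined by
$$x\in C\iff\exists X\,\bigl(x\in X\ \wedge\ \forall y\in X\,(y\in D\to\exists z\in X\ f(z)=y)\bigr).$$
This is a first-order formula, since $\exists X$ abbreviates a quantifier over the tuples $\bar u$ satisfying $\mathrm{Cl}$. By the Lemma,
$$C=(A\setminus D)\cup f[C],\qquad\text{so}\qquad A\setminus C=D\setminus f[C].$$
Therefore the map $h_{\mathcal A}$ that is $f$ on $C$ and the identity on $A\setminus C$ is a definable bijection from $A$ onto $f[C]\sqcup(D\setminus f[C])=D$.

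*Step 2: for every direct copy $K'$ of $K$, there is a direct copy $M'$ of $M$ with $K'M'=\mathrm{id}$.* Let $K'$ be given by the bijections $h_{\mathcal A}$. For $\mathcal B\models U$, write $g=g_{\mathcal B}$ and $h=h_{M\mathcal B}$. The bijections
$$|\mathcal B|\xrightarrow{\ g\ }|KM\mathcal B|\xleftarrow{\ h\ }|M\mathcal B|$$
are definable in $\mathcal B$. So $j=h^{-1}\circ g$ gives a direct copy $M'\mathcal B=j^*M\mathcal B$ of $M$. By (1) and $h\circ j=g$,
$$K'M'\mathcal B=j^*K'M\mathcal B=j^*h^*KM\mathcal B=g^*KM\mathcal B=\mathcal B.$$
The last equality says exactly that $g\colon\mathcal B\to KM\mathcal B$ is an isomorphism.

*Step 3: symmetry.* Take $K'$ from Step 1 and $M'$ from Step 2. Step 2 did not use conceptuality, so it also holds with $(V,K,f)$ and $(U,M,g)$ interchanged. Applied to $M'$, it gives $K''$ with $M'K''=\mathrm{id}$. Then
$$K'=K'(M'K'')=(K'M')K''=K''.$$
Thus $K'M'=\mathrm{id}$ and $M'K'=\mathrm{id}$, so $K'$ and $M'$ form a synonymy. ∎

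## 3. Two complements

The proof above is complete, and uses nothing from this section.

### 3.1. The full Schröder–Bernstein theorem of Friedman and Visser

Friedman and Visser prove their Schröder–Bernstein theorem for quotients, and regard it as being of independent interest. The Lemma gives this version too.

**Proposition 1** ([FV, Theorem 4.1 and Corollary 4.1]). *Work in a conceptual theory, or in a theory with a second sort of classes satisfying the empty-class and adjunction axioms. Let $A$ and $B$ be definable sets of objects, carrying definable equivalence relations. Let $F\subseteq A\times B$ and $G\subseteq B\times A$ be definable relations that are invariant under these equivalences and induce injections between the quotients. Then there is a definable bijection between the quotients.*

*Proof.* Apply the Lemma to the classes contained in $A$, with $R=A\setminus G[B]$ and with $E$ the composite of $F$ and $G$. This gives a definable set
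$$C=(A\setminus G[B])\cup G[F[C]].$$
Every $G$-image is a union of equivalence classes. Hence so is $C$, and we may pass to the quotients. There $G$ is injective, so
$$A\setminus C=G[B]\setminus G[F[C]]=G\bigl[B\setminus F[C]\bigr].$$
Thus $F$ on $C$, together with $G^{-1}$ on $A\setminus C$, is a bijection onto $F[C]\sqcup(B\setminus F[C])=B$. ∎

The good classes need not respect the equivalence relation. The fixed-point equation forces their union to do so.

In hindsight, the Lemma also explains the switches of [FV]. A switch $(X,Y)$ satisfies $X\subseteq G[Y]$ and $Y\subseteq(B\setminus F[A])\cup F[X]$. So $Y$ is good for the operator just used, with $(A,F)$ and $(B,G)$ interchanged.

### 3.2. The bijection of Step 1 is unavoidable

Our proof and that of [FV] both construct a definable bijection onto the domain of $K$. Any proof that turns the given bi-interpretation into a synonymy must establish the same principle, in the following sense.

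**Proposition 2.** *For an arbitrary theory $V$, the following are equivalent.*

*(a) Whenever there is a definable injection of the universe into a definable subset $D$, there is a definable bijection of the universe onto $D$.*

*(b) For every identity-preserving bi-interpretation $(K,M)$ of a theory $U$ with $V$, there is a synonymy $(K',M')$ with $K'$ definably isomorphic to $K$.*

*Proof.* Given (a), the interpretation $K$ has a direct copy, and Steps 2 and 3 give (b).

Assume (b), and let $f$ be a definable injection of the universe into $D$. For $\mathcal A\models V$, let $K\mathcal A$ have universe $D$ and the following relations:

- the $f$-images of the relations of $\mathcal A$;
- a new predicate $P$ for the range of $f$;
- a new predicate $\Gamma$ for the graph of the restriction of $f$ to $D$.

Let $U$ be the set of sentences true in every $K\mathcal A$. Let $M\mathcal B$ be the restriction of $\mathcal B$ to $P$, in the signature of $V$.

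By construction, $f$ is an isomorphism $\mathcal A\to MK\mathcal A$. It therefore restricts to an isomorphism $K\mathcal A\to KMK\mathcal A$, whose graph is $\Gamma$. So every $\mathcal B=K\mathcal A$ has the following property: $M\mathcal B$ is a model of $V$, and $\Gamma$ is an isomorphism $\mathcal B\to KM\mathcal B$. This property is expressed by a set of first-order sentences, so all models of $U$ have it. Hence $(K,M)$ is a bi-interpretation.

Take $(K',M')$ from (b). Since $|\mathcal A|=|M'K'\mathcal A|\subseteq|K'\mathcal A|\subseteq|\mathcal A|$, the definable isomorphism $K'\mathcal A\to K\mathcal A$ is a bijection from $|\mathcal A|$ onto $D$. ∎
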